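\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{A short proof of linear dispersion on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\maketitle

\begin{abstract}
We use a single supermartingale to reprove the theorem of Frieze and Pegden \cite{FP} that $n$ particles dispersing from the origin of the infinite line end within distance $O(n)$ of it, and we find that with probability at least $1-(9/16)^n$ no particle ever reaches distance $4n$.
\end{abstract}

\section{Introduction}
The dispersion process of Cooper, McDowell, Radzik, Rivera and Shiraga \cite{CRRS} moves particles around a graph in discrete time. In one step, every vertex holding two or more particles \emph{topples}: all of its particles jump, independently, to uniformly random neighbours. A particle that is alone at its vertex stays there, and the process stops once every particle is alone.

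Here the graph is the infinite line $L$, whose vertices are the integers and whose edges join consecutive integers, and $n$ particles start at $0$. Some particle must finish at distance at least $\lfloor n/2\rfloor$ from the origin. An upper bound of $O(n\log n)$, holding with high probability, was proved in \cite{CRRS}, and Frieze and Pegden \cite{FP} improved it to the correct order $O(n)$. We give a short proof of their theorem, in the following explicit form.

\begin{theorem}\label{main}
Run the dispersion process on $L$ from $n$ particles at the origin, and let $R$ be the supremum, over all particles and all times, of the distance from the origin. Then
\[
\Pr(R\geq m)\leq 9^n2^{-m}\qquad\text{for every integer }m\geq 1.
\]
In particular, with probability at least $1-(9/16)^n$, all particles are within distance $4n$ of the origin when the process stops.
\end{theorem}

As in \cite{FP}, the result also holds against an adversary who decides before each step, knowing the past, which of the vertices with two or more particles will topple. We prove it in this generality.

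\begin{remark}
Two ideas below are taken from \cite{FP}: the particles are numbered from left to right, and the first particle of a toppling stack then has a bias to the left. The proof in the corrected version of \cite{FP} follows each particle between its meetings with its predecessor, bounds its expected number of arrivals at each vertex by a lemma on adversarial random walks and an induction on the label, and ends by estimating a weighted count of integer sequences. Lemma \ref{super} replaces all of these steps. The weight it uses is exponential in both position and rank, and in this respect resembles G\"artner's transformation of the exclusion process \cite{G}. No result from these papers is assumed.
\end{remark}

\section{Proof of Theorem \ref{main}}

Let $p_{1,t}\leq p_{2,t}\leq\dots\leq p_{n,t}$ be the positions of the particles at time $t$. Give a particle with label $j$ at vertex $x$ the \emph{weight} $9^{-j}2^{x}$, so that the total weight at time $t$ is
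\[
\Phi_t=\sum_{j=1}^n 9^{-j}\,2^{p_{j,t}}.
\]
The point of this choice is that the first particle of a stack is so much heavier than the rest that its drift to the left pays for anything they do.

Since the particles are interchangeable, we may carry out a step of the process in two stages.
\begin{enumerate}
\item \emph{Move.} At each toppling vertex, toss one fair coin for each particle. If there are $k$ heads, the $k$ particles there with the smallest labels move left, and the others move right.
\item \emph{Sort.} Relabel all $n$ particles from left to right.
\end{enumerate}
The second stage is needed because particles from adjacent stacks can cross. It is harmless, by the usual proof of the rearrangement inequality.

\begin{observation}\label{sort}
Sorting does not increase the total weight.
\end{observation}
\begin{proof}
If particles $i<j$ are at vertices $x>y$ respectively, exchanging their labels lowers the total weight by $(9^{-i}-9^{-j})(2^x-2^y)>0$. Finitely many such exchanges sort the labels.
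\end{proof}

Let $\F_t$ denote the history up to time $t$, including the choice of the vertices that topple next.

\begin{lemma}\label{super}
For every $t\geq 0$ we have $\E(\Phi_{t+1}\mid\F_t)\leq\Phi_t$.
\end{lemma}
\begin{proof}
By Observation \ref{sort} and linearity of expectation, it suffices to show that the particles of any one toppling stack do not gain weight in expectation during the first stage. These $a\geq 2$ particles have consecutive labels, so their weights are $w,w/9,\dots,w/9^{a-1}$ for some $w>0$. A move to the left halves a weight, and a move to the right doubles it.

The first particle moves right only if all $a$ coins are tails, which has probability at most $\frac14$. Its expected new weight is therefore at most
\[
\frac34\cdot\frac w2+\frac14\cdot 2w=w-\frac w8.
\]
Even if all the other particles move right, together they gain less than
\[
\frac w9+\frac w{9^2}+\frac{w}{9^3}+\dots=\frac w8.\qedhere
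\]
\end{proof}

Now let $\tau$ be the first time that $p_{n,t}\geq m$, with $\tau=\infty$ if there is no such time. If $\tau$ is finite, then particle $n$ alone has weight at least $9^{-n}2^m$ at time $\tau$. By Lemma \ref{super}, the stopped sequence $\Phi_{\min(t,\tau)}$ is a nonnegative supermartingale, so for every $t$,
\[
9^{-n}2^m\Pr(\tau\leq t)\leq\E(\Phi_{\min(t,\tau)})\leq\Phi_0=\sum_{j=1}^n9^{-j}<\frac18.
\]
Letting $t\to\infty$, we see that some particle reaches $m$ with probability at most $\frac18\, 9^n2^{-m}$. The same bound holds for $-m$, by applying this argument to the mirror image of the process (and of the adversary). Hence $\Pr(R\geq m)\leq 9^n2^{-m}$, and taking $m=4n$ gives the last assertion of the theorem.\qed

\section{Remaining proof}

Theorem \ref{main} bounds the positions at all times, so its proof did not need to know that the process stops. For completeness we deduce this too, using the standard device of summing squared positions. Here an adversary must topple at least one vertex whenever that is possible.

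\begin{observation}
The number of steps $T$ before the process stops satisfies $\E(T)=O(n^3)$. In particular, $T$ is finite with probability $1$.
\end{observation}
\begin{proof}
A fair step from $x$ to $x\pm1$ raises the square of a particle's position by $1$ in expectation, and at least two particles move in each of the first $T$ steps. So for every $t$,
\[
2\,\E(\min(t,T))\leq\E\Big(\sum_{j=1}^n p_{j,t}^2\Big)\leq n\,\E(R^2).
\]
Theorem \ref{main} gives $\Pr(R\geq 4n+k)\leq 2^{-k}$ for all integers $k\geq0$, and so $\E(R^2)=O(n^2)$. Now let $t\to\infty$.
\end{proof}

\end{document}
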